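# The cloned liquid formula for glasses: a general bound and a solvable mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous basis, without replicas, to the cloned liquid computation of Mézard and Parisi. For any smooth potential, its Einstein form is a lower bound on the free energy, up to an explicit correction which is small for small cages. For a family of mixtures with isotropic, finite range pair potentials, in any dimension, we prove that it becomes exact in a many-component limit taken after the thermodynamic limit. This establishes, for these mixtures, a Kauzmann transition, the jump of the inverse cage radius, and the Dulong-Petit law.

Cool a classical liquid while keeping it away from its crystal. Its entropy falls faster than that of a solid, and the two extrapolate to a common value at the Kauzmann temperature $T_K$ [1]. In the random first order picture [2] an equilibrium transition occurs at this point. The energy is continuous, but the particles abruptly become confined in small cages.

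Mézard and Parisi [3] made this picture quantitative. Following Monasson [4], they bound $m$ copies of each particle into a molecule, expanded in its size, and continued the result to $m<1$. The glass is then described through the liquid at temperature $T/m$. The method has since been extended to mixtures and hard spheres [5], developed into a theory of spheres in infinite dimension [6], and refined in three dimensions [7]. All these computations assume a structure for the glass states, continue analytically in $m$, and discard the crystal by hand. Such assumptions matter: Ikeda and Zamponi [8] recently found that letting the molecules dissociate shifts the transition of harmonic spheres, even in infinite dimension. The theorems known to us concern spin systems with quenched disorder [9].

Here we first replace the continuation to $m<1$ by an inequality valid for general potentials. We then construct mixtures for which it becomes an equality, summing over all configurations, crystalline ones included. To our knowledge this is the first proof of a Kauzmann transition for particles in $\mathbb R^d$ with translation invariant pair forces, even in a limit of mean field type.

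We consider $N$ particles on a $d$-dimensional torus, with positions $x_i$ and species $a_i$ taken from a finite set. Writing $x_{ij}=x_i-x_j$,

$$H=\sum_{i<j}v_{a_ia_j}(x_{ij}),\qquad Z=e^{N\psi}=\frac1{N!}\sum_a\int dx\,e^{-\beta H}.\tag{1}$$

The species have equal chemical potentials, so they may also be viewed as internal states of identical molecules. The entropy per particle is $s=\psi-\beta\psi'$. For the moment we assume that $e^{-\beta H}$ is smooth in $x$, with $H$ either smooth or diverging like an inverse power at collisions. This includes the soft spheres of [3]. Define

$$r(\beta)=\frac{\langle\Delta H\rangle}{dN},\qquad \omega_t(\beta)=\frac1N\Big\langle\sum_i{\sum_j}'e^{-|x_{ij}|^2/8t}\Big\rangle .\tag{2}$$

The primed sum runs over the particles of the same species as $i$ and their periodic images, omitting $i$ itself. In a one-component fluid both quantities are integrals of the pair correlation, and $r$ is the stiffness called $r_0$ in [3]. We claim that, for every $t>0$,

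$$s\ \ge\ \frac d2\log\frac{2\pi e}{\beta r+1/t}-2\log(1+\omega_t).\tag{3}$$

To prove this, draw $(a,x)$ from the Gibbs measure, whose entropy is $h(a,x)=Ns+\log N!$. Set $y=x+\sqrt t\,g$, with $g$ standard Gaussian. Let $p_t$ be the density of $(a,y)$ and $I_t=\mathbb E|\nabla\log p_t|^2$. The classical heat flow identities [10] are

$$\partial_th(a,y)=I_t/2,\qquad \partial_tI_t=-\mathbb E\|\nabla^2\log p_t\|_{\rm HS}^2\le -I_t^2/(dN).$$

Integration by parts gives $I_0=dN\beta r$, and hence $h(a,y)\le h(a,x)+\frac{dN}2\log(1+t\beta r)$.

Now shuffle the list $(a_i,y_i)$ by a uniform permutation, which does not change its law. Conditioning on $(a,x)$ can only lower the entropy, so

$$h(a,y)\ge\log N!+\tfrac{dN}2\log(2\pi et)-h_{\rm src}.$$

Here $h_{\rm src}$ is the entropy, given both lists, of the particle and periodic image from which each point came. It is at most the cross entropy of the rule which guesses a source $j$ of the right species with weight $e^{-|y_i-x_j|^2/2t}$. For point $i$ this rule costs $\log(1+\sum_j'\alpha_j)$, where $\alpha_j=\exp[-(|y_i-x_j|^2-|y_i-x_i|^2)/2t]$. The cost is at most $2\log(1+\sum_j'\sqrt{\alpha_j})$, and $\mathbb E_g\sqrt{\alpha_j}=e^{-|x_{ij}|^2/8t}$. Jensen's inequality gives $h_{\rm src}\le2N\log(1+\omega_t)$, which proves (3).

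We integrate (3) using $(\psi/\beta)'=-s/\beta^2$, as in Herbst's argument [11]. Let $0<m\le1$, and let $\bar r$ and $\bar\omega$ be upper bounds for $r$ and $\omega_t$ on $[m\beta,\beta]$. Our first result is

$$\psi(\beta)\le\frac{\psi(m\beta)}m+\frac d{2m}\log m+\frac{d(m-1)}{2m}\log\frac{2\pi}{\beta\bar r}+\frac{1-m}m\,\delta,\tag{4}$$

$$\delta=\frac d2\log\Big(1+\frac1{tm\beta\bar r}\Big)+2\log(1+\bar\omega).$$

The first three terms of (4) are the expression of [3] for $-\beta F_m/N$ in its Einstein form, that is, without the off-diagonal part of the Hessian. For a Yukawa repulsion in $d=3$, $r$ is proportional to the energy, so one may take $\bar r=r(m\beta)$, exactly as in [3]. If like particles keep a fixed distance apart and $A^*=1/(m\beta\bar r)$ is small, the choice $t\propto1/\log(1/A^*)$ gives $\delta=O(A^*\log(1/A^*))$.

We now turn to systems which saturate (4). Let $f$ be a smooth radial function, strictly decreasing for $|x|<1$ and zero beyond. We require $\int f^2=2$, and that $f^2$ have a strictly positive Fourier transform. An example is a Gaussian times the self-convolution of a radially decreasing bump. Put $\gamma=\frac1d\int|\nabla f|^2$.

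At density $\rho$ we take $Q=\lceil\rho e^\lambda\rceil$ species. Like particles have a hard core of diameter $\ell=\lambda^2$, and unlike ones interact through

$$v_{ab}(x)=\frac\kappa\rho f(x)^2+\frac{\xi_{ab}}{\sqrt\rho}f(x),\qquad\kappa=\sqrt{2\lambda}.\tag{5}$$

The amplitudes $\xi_{ab}=\xi_{ba}$ are drawn once, as independent standard Gaussians. They form a finite table which does not grow with $N$. For each table, $H$ is invariant under translations, rotations and permutations, and from now on $\psi$ denotes its thermodynamic limit [12]. After rescaling lengths, $\rho\to\infty$ is a Kac limit [13].

Mixtures with random interactions were studied by Sear and Cuesta [14], and a related glass model by Mari and Kurchan [15]. With positions ignored, (5) reduces to the maximum average submatrix problem, whose sparse limit resembles the random energy model [16]. This accounts for the terms of order $\lambda$ below. The cages and the specific heat require an accuracy $o(1)$.

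Define

$$\psi_{\rm liq}=\lambda+1-\beta\kappa+\frac{\beta^2}2,\qquad\Sigma(\beta)=\lambda+1-\frac{\beta^2}2-\frac d2\log\frac{2\pi e}{\gamma\beta^2}.\tag{6}$$

Thus $\Sigma$ is the entropy of the liquid minus that of an Einstein solid of stiffness $\gamma\beta$. Let $\beta_K=1/T_K$ be its largest zero, so that $\beta_K^2=2\lambda+O(\log\lambda)$. Set

$$r_0=\gamma\beta_K,\quad A=\frac T{r_0},\quad e_0=\kappa-\beta_K-\frac d2T_K,\quad\psi_{\rm glass}=-\beta e_0+\frac d2\log(2\pi A).\tag{7}$$

Using $\Sigma(\beta_K)=0$, one checks that $\psi_{\rm glass}$ is the right side of (4) with $m=T/T_K$, $\bar r=r_0$, $\delta=0$ and $\psi(m\beta)=\psi_{\rm liq}(\beta_K)$. Our main result is the following.

*Fix $d\ge1$, $f$, $\epsilon>0$ and a compact interval of positive values of $T/T_K$. For every sufficiently large $\lambda$, with probability tending to one as $\rho\to\infty$, one has throughout this interval*

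$$|\psi-\psi_{\rm liq}|\le\epsilon\quad(T\ge T_K),\qquad|\psi-\psi_{\rm glass}|\le\epsilon\quad(T\le T_K).\tag{8}$$

We prove the lower bound on $\psi$ first. Since $\psi$ is convex in $\beta$, finitely many temperatures suffice for each $\lambda$. An event is called *likely* if its probability tends to one as $\rho\to\infty$. The symbol $o(1)$ refers to the limits $N,\rho,\lambda\to\infty$, in this order. Constants $C,c>0$ are independent of these three parameters, and the constant in $O(\epsilon)$ is also independent of $\epsilon$. For an even function $u$ we write

$$U[u]=\frac1\rho\sum_{i<j}u(x_{ij}),\qquad X[u]=\frac1{\sqrt\rho}\sum_{i<j}\xi_{a_ia_j}u(x_{ij}).\tag{9}$$

With $U=U[f^2]$ and $X=X[f]$, the energy is $H=\kappa U+X$. When all the species present differ, $X[u]$ has variance $U[u^2]$.

Two standard facts will be used [11]. A $\Lambda$-Lipschitz function of standard Gaussians deviates from its mean by more than $t$ with probability at most $2e^{-t^2/2\Lambda^2}$. The norm of a symmetric $k\times k$ Gaussian matrix with zero diagonal is such a function, with $\Lambda=\sqrt2$ and mean at most $3\sqrt k$. In addition, take $k$ particles of distinct species, with amplitude matrix $\xi'$, and two subsets $I,J$ of them. Fourier transforming a smooth, compactly supported $u$ gives

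$$\Big|\sum_{i\in I,\,j\in J}\xi'_{ij}u(x_{ij})\Big|\le C_u\,k\,\|\xi'\|.\tag{10}$$

For the same reason, moving each particle by at most $\eta$ changes this sum by at most $C_uk\|\xi'\|\eta$.

Let $b$ be the point just below $\beta_K$ where $\Sigma(b)=\epsilon$, so that $\beta_K^2-b^2=O(\epsilon)$. Confine the particles to cubic boxes of side $L\simeq\lambda^4$, separated by empty corridors of width between $\ell+4$ and $2\ell$. The boxes do not interact, so we study a single box $B$.

Divide $B$ into *blocks* of side $\ell_1$, a large integer depending on $\epsilon$ but not on $\lambda$. Divide the blocks into *cells* of side $\eta\simeq\lambda^{-2}$. Assign $\nu$ particles to each cell, where $\nu/\eta^d=\rho(1+O(\lambda^{-2}))$ gives the required mean density, and let $n$ be the total number in $B$.

A configuration $\sigma=(a,x)$ is *regular* if each particle lies in its cell and all species differ. Let $\mu$ be the uniform law on regular configurations. Since $n/Q=o(1)$, their phase space volume, including the factorials, is $\exp[n(\lambda+1+o(1))]$. In a regular configuration $\rho^{-1}\sum_ju(x-x_j)$ is a Riemann sum with error $O(\lambda^{-2})$. In particular $U=n(1+O(\lambda^{-2}))$.

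We combine planting with the second moment method and concentration [17]. Put $Y(\sigma)=-bX-b^2U/2$. The weight $e^{Y(\sigma)}$ has mean one, and defines a law $P_\sigma$ for the table under which

$$\xi_{a_ia_j}=\zeta_{ij}-b\,f(x_{ij})/\sqrt\rho .\tag{11}$$

The $\zeta_{ij}$ and all the other entries are independent standard Gaussians. We shall construct events $\mathcal G_\sigma$, depending only on $\zeta$ and likely under $P_\sigma$ uniformly in $\sigma$, such that

$$\mathbb E\Big(\int\mu(d\sigma)\,e^{Y(\sigma)}1_{\mathcal G_\sigma}\Big)^2\le e^{Cn/\lambda^2}.\tag{12}$$

Let us first see why (12) is enough. Suppose that $\Phi(\xi)$ is $C\sqrt{\lambda n}$-Lipschitz, and that $\Phi\ge\Phi_0$ with probability at least $1/2$ under $P_*=\int\mu(d\sigma)P_\sigma$. By Cauchy-Schwarz and (12), this event has probability at least $ce^{-Cn/\lambda^2}$ under the original law. Concentration then gives

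$$\mathbb E\Phi\ge\Phi_0-Cn/\sqrt\lambda ,\tag{13}$$

and $\Phi$ is likely to be within $o(n)$ of its mean.

For the liquid take $\Phi_\beta=\log\int d\mu\,e^{-\beta X-\beta^2U/2}$. As $e^{\Phi_b}$ is the density of $P_*$, we have $P_*(\Phi_b<-1)\le1/e$, and so $\mathbb E\Phi_b\ge-o(n)$. Gaussian integration by parts gives $\partial_\beta\mathbb E\Phi_\beta=-\beta\,\mathbb E\langle{\rm Cov}(X(\sigma),X(\sigma'))\rangle$, with $\sigma,\sigma'$ two independent samples. Since $f\ge0$, the covariance lies between $0$ and $2n$. Hence $\mathbb E\Phi_\beta\ge-O(\epsilon)n$ for all $\beta\le\beta_K$. Restoring the phase space volume and the factor $e^{(\beta^2/2-\beta\kappa)U}$ gives $\psi\ge\psi_{\rm liq}-O(\epsilon)$.

For the glass we use an Einstein solid as a trial state. Its species are distinct, and its centres $z_i$ lie within distance 1 of a regular configuration. The vibrations are independent Gaussians of variance $A$ per coordinate, truncated at radius 1. Let $\Phi$ be $-\beta$ times the smallest mean energy of such a state. It is $C\sqrt{\lambda n}$-Lipschitz, and the variational principle gives

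$$\psi\ge\tfrac d2\log(2\pi eA)+\Phi/n-o(1).$$

To estimate $\Phi$ under $P_\sigma$, relax the planted configuration by one Newton step:

$$z_i=x_i+\chi(-G_i/r_0),\qquad G_i=\rho^{-1/2}\sum_j\zeta_{ij}\nabla f(x_{ij}).$$

Here $\chi$ is a smooth Lipschitz map into the unit ball, equal to the identity near $0$. Both truncations have effects $O(e^{-c\lambda})$, and the boundary of $B$ concerns a fraction $O(1/L)$ of the particles.

In the bulk, $G_i$ has covariance $\gamma\,{\rm Id}+O(\lambda^{-2})$, and distinct forces have covariance $O(1/\rho)$. If $y_i$ are the vibrating positions, $y_{ij}-x_{ij}$ is therefore Gaussian up to these errors, with variance $2w$ per coordinate, where $w=A+\gamma/r_0^2=O(1/\lambda)$. Averaging over $\zeta$ and the vibrations, the three parts of the energy are

$$\mathbb E\,U(y)=n\,[1+O(\lambda^{-2})],$$

$$\mathbb E\,\frac1\rho\sum_{i<j}f(x_{ij})f(y_{ij})=n\Big[1-\frac{d\gamma w}2+O(\lambda^{-2})\Big],$$

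$$\mathbb E\,\frac1{\sqrt\rho}\sum_{i<j}\zeta_{ij}f(y_{ij})=-\frac{nd\gamma}{r_0}\,[1+o(1)].$$

The last line follows by integrating by parts in $\zeta_{ij}$, since $\partial y_{ij}/\partial\zeta_{ij}=-2\nabla f(x_{ij})/(r_0\sqrt\rho)$ away from the truncation. By (11), the mean energy per particle is

$$\kappa-b+\frac{bd\gamma w}2-\frac{d\gamma}{r_0}+o(T_K)=e_0+\frac d2T+O(\epsilon T_K).\tag{14}$$

This bounds the mean of $\Phi$ from below under every $P_\sigma$, where $\Phi$ also concentrates. Then (13) yields $\psi\ge\psi_{\rm glass}-O(\epsilon)$.

We now prove (12). Fix $\sigma=(a,x)$, and identify each block $K$ with the set of its $n_K$ particles. For a set $S$ of particles placed at new positions $y$, define

$$X^0_S(y)=\frac1{\sqrt\rho}\sum_{i<j\in S}\zeta_{ij}f(y_{ij}),\qquad D_S(y)=\frac1\rho\sum_{i<j\in S}[f(y_{ij})-f(x_{ij})]^2 .$$

Let $G_i^K$ be the part of $G_i$ due to $j\in K$, and let $\tau>0$ be small, depending on $\epsilon$. The event $\mathcal G_\sigma$ consists of three conditions.

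1) For every $S$ and every union of blocks $\Gamma$, $\ |X_S^0(x)|\le C|S\triangle\Gamma|\sqrt{\log\lambda}+n\lambda^{-3}$.

2) For every block $K$, every $J\subset K$ and every $y\in B^J$ with $D_J(y)\ge n_K\lambda^{-1/2}$, $\ |X_J^0(y)-X^0_J(x)|\le bD_J(y)/4$.

3) For every block, $\sum_{i\in K}|G_i^K|^2\le(1+\tau)d\gamma n_K$.

Each condition is likely. In 1), the number of sets $\Gamma$ does not depend on $\rho$, and each $X^0_\Gamma(x)$ is of order $\sqrt n$. If $|S\triangle\Gamma|=k$, then $X^0_S(x)-X^0_\Gamma(x)$ has variance at most $Ck$. A union bound limits it to $Ck\sqrt{\log(en/k)}$, and 1) follows by distinguishing $k\ge n\lambda^{-4}$ from $k<n\lambda^{-4}$.

In 2), a grid of mesh $\lambda^{-3}$ gives $e^{Cn_K\log\lambda}$ choices of $(J,y)$. For each relevant choice the difference exceeds $bD_J/8$ with probability at most $2e^{-b^2D_J/128}\le e^{-c\sqrt\lambda\,n_K}$. The remark after (10) extends the bound off the grid. Finally, 3) is the law of large numbers for a Gaussian vector with bounded covariance operator.

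The left side of (12) is at most $\sup_\sigma\mathbb E_\sigma[1_{\mathcal G_\sigma}\int\mu(d\sigma')e^{Y(\sigma')}]$. Let $S$ be the set of particles of $\sigma$ whose species also occur in $\sigma'$, and let $y_i$, $i\in S$, be the positions of these species in $\sigma'$. Bonds not internal to $S$ average to one. By (11), the remaining bonds give

$$e^{\,b^2U_S/2-bX_S^0(x)}R_S(y),\qquad R_S(y)=e^{-b[X^0_S(y)-X^0_S(x)]-b^2D_S(y)/2},\tag{15}$$

where $U_S$ is the part of $U(x)$ internal to $S$. The factor $R_S$ is a product over bonds of independent variables of mean one.

If $s_c$ of the points $y_i$ lie in the cell $c$, the density of $(S,y)$ under $\mu$ is at most

$$e^{-(\lambda-o(1))|S|}\,\varphi_S(y),\qquad\varphi_S(y)=\prod_c\frac{\nu(\nu-1)\cdots(\nu-s_c+1)}{\nu^{s_c}}.\tag{16}$$

Indeed the numerators count the choices of particles of $\sigma'$ which carry the shared species, and each choice has density at most $[(Q-n)\eta^d]^{-|S|}$. Note that $\varphi\le1$, and that $\varphi_{S\cup S'}\le\varphi_S\varphi_{S'}$ for disjoint sets.

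Call a block *full* if $J=S\cap K$ satisfies $|J|\ge(1-\lambda^{-1/4})n_K$. The central estimate says that a full block contributes only the volume of its cages:

$$\mathbb E\Big[1_{K}\int_{B^J}dy\,\varphi_JR_J\Big]\le\exp n_K\Big[\frac d2\log\frac{2\pi e}{\gamma b^2}-1+\frac\epsilon2\Big].\tag{17}$$

Here $1_K$ imposes conditions 2) and 3) in $K$. Configurations with $D_J\ge n_K\lambda^{-1/2}$ have $R_J\le e^{-c\sqrt\lambda\,n_K}$ by 2), and total volume at most $L^{dn_K}$, so they are negligible. We treat the others in four steps.

First, $y$ is close to a rigid motion of $x$. Precisely, there is an isometry $\mathcal I$ such that $\rho^{-1}\sum_{i\in J}\delta_{(x_i,\mathcal I^{-1}y_i)}$ is weakly within $o(1)$ of Lebesgue measure on the diagonal of $K\times K$.

To see this, take any sequence of such configurations with $\lambda\to\infty$. Since $D_J/n_K\to0$, all but a vanishing fraction of the pairs with $|x_{ij}|\le1/2$ have $|y_{ij}|<1$. Chaining through small subcubes of $K$ shows that the empirical measures of $(x_i,y_i)$ are tight after a translation of $y$. Any limit has Lebesgue measure as first marginal, and satisfies $f(x-x')=f(y-y')$ on its support. As $f$ is strictly decreasing, this support is the graph of a map preserving all distances below 1. Such a map agrees with a unique isometry on each small open piece of $K$, hence with a single isometry.

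Second, all but $Cn_K\lambda^{-1/2}$ of the particles of $J$ satisfy $|y_i-\mathcal Ix_i|\le\tau$. We call these particles *caged*. Indeed, by the first step,

$$\frac1\rho\sum_{j\in J}[f(y_{ij})-f(x_{ij})]^2=\int_K[f(\mathcal I^{-1}y_i-x')-f(x_i-x')]^2dx'+o(1)$$

uniformly in $i$. The integral vanishes only for $y_i=\mathcal Ix_i$. By compactness it is bounded below by some $c(\tau)>0$ for uncaged particles, while the left sides sum to $2D_J$. Choosing the uncaged particles and integrating them over $B$ therefore costs only $e^{o(n_K)}$.

Third, the caged particles occupy cells of total capacity at most $(1+O(\tau))n_K$. We have $\log\varphi_J\le-\nu\sum_c q(s_c/\nu)+o(n_K)$, with $q(p)=p+(1-p)\log(1-p)$. This function is convex and increasing, and $q(1)=1$. Jensen's inequality gives $\varphi_J\le e^{-(1-\epsilon/4)n_K}$ for small $\tau$.

Fourth, condition 3) limits the volume of the cages. The weight $R_J$ shifts the Gaussian $G_i^K$ by $-b\Psi_y(x_i,y_i)$, where

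$$\Psi_y(x,z)=\frac1\rho\sum_{j\in J}[f(z-y_j)-f(x-x_j)]\,\nabla f(x-x_j).$$

It is thus enough to bound, for arbitrary fixed vectors $\hat G_i$, the volume of the configurations $y$ with

$$\sum_{i\ \rm caged}|\hat G_i-b\Psi_y(x_i,y_i)|^2\le(1+\tau)d\gamma n_K.\tag{18}$$

The functions $\Psi_y$ are bounded and equicontinuous on $K\times B$. We can therefore sort the configurations into a number of classes independent of $\rho$, within which $\Psi_y$ varies by at most $\lambda^{-2}$ and $\mathcal I$ varies by at most $\tau$ on $K$. In each class replace $\Psi_y$ and $\mathcal I$ by those of one representative. This changes $\tau$ into at most $2\tau$, both in (18) and in the radius of the cages.

Each term of (18) now depends on a single $y_i$. By the first step, for $|z-\mathcal Ix|\le2\tau$,

$$\partial_z\Psi(x,z)=M(x)\,\mathcal O^{\mathsf T}+O(\tau)+o(1),\qquad M(x)=\int_K(\nabla f\otimes\nabla f)(x-x')\,dx',$$

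where $\mathcal O$ is the orthogonal part of $\mathcal I$. One has $M=\gamma\,{\rm Id}$ at distance at least 1 from $\partial K$. Elsewhere $M$ is bounded below by a positive constant independent of $\ell_1$. For small $\tau$, the map $z\mapsto\Psi(x_i,z)$ is therefore injective on this ball, and we use it as a change of variables.

A ball of radius $R$ in dimension $p$ has volume at most $(2\pi eR^2/p)^{p/2}$. The number of caged particles is $n_K(1-O(\lambda^{-1/4}))$, so the volume allowed by (18) is at most

$$\exp n_K\Big[\frac d2\log\frac{2\pi e}{\gamma b^2}+O(\tau)+O(1/\ell_1)+o(1)\Big].$$

Taking $\ell_1$ large and $\tau$ small proves (17).

It remains to sum over $S$. This sum includes every partial overlap, the analogue of the dissociated molecules of [8]. Let $\Gamma$ be the union of the full blocks and $k=|S\triangle\Gamma|$. Define the interface between shared and unshared particles by $\iota=\rho^{-1}\sum_{i\in S,\,j\notin S}f(x_{ij})^2$. Then

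$$U_S\le|S|(1+O(\lambda^{-2}))-\iota/2,\qquad\iota\ge c\lambda^{-1/4}k.\tag{19}$$

The first inequality is a Riemann sum. For the second, cover a block by a bounded number of equal subcubes, so small that $f\ge c$ within and between adjacent ones. Comparing the fractions of $S$ in adjacent subcubes shows that the block contributes at least $c\min(|S\cap K|,|K\setminus S|)$ to $\iota$. By the definition of a full block, this minimum is at least $\lambda^{-1/4}$ times the contribution of the block to $k$.

In $R_S$, all bonds not internal to a full block average to one, and the full blocks factorize. Each of the at most $k$ shared particles outside $\Gamma$ contributes a volume $L^d$. By 1), (15)–(17) and (19), the logarithm of the contribution of $S$ is at most

$$|S|\Big[\frac{b^2}2-\lambda+o(1)\Big]+|\Gamma|\Big[\frac d2\log\frac{2\pi e}{\gamma b^2}-1+\frac\epsilon2\Big]-c\lambda^{3/4}k+Ck\sqrt{\lambda\log\lambda}+\frac{Cn}{\lambda^{2}}.$$

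Both brackets are $O(\log\lambda)$, and their sum is $-\epsilon/2+o(1)$ because $\Sigma(b)=\epsilon$. Since $|S|$ and $|\Gamma|$ differ by at most $k$, the whole expression is at most $-c'\lambda^{3/4}k+Cn/\lambda^2$. For given $\Gamma$ and $k$ there are at most $\exp(Ck\log\lambda+n\lambda^{-3})$ sets $S$. Summing proves (12), and with it the lower bounds in (8).

For the upper bounds we wish to apply (4), and must first remove the hard cores. A union bound shows that, in a likely event, every $k\times k$ principal submatrix of $\xi$ has norm at most $C\sqrt{k\log(eQ/k)}\le C\sqrt{\lambda(k+\rho)}$.

Divide the whole system into cubes of side $1/\lceil2\sqrt d\rceil$, with occupations $k_\alpha$, and put $\Omega=\sum_\alpha k_\alpha^2/\rho$. As $f\ge c$ within a cube, $\Omega\le C(N+U)$. By (10), two interacting cubes containing $k$ particles contribute at most $C_u\sqrt\lambda\,k\sqrt{1+k/\rho}$ to $X[u]$. In every allowed configuration we thus have

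$$|X[u]|\le C_u\sqrt{\lambda N(N+U)},\qquad|U[u]|\le C_u(N+U).\tag{20}$$

Group the cubes into boxes of side $\ell_0=\lfloor\ell/(2\sqrt d)\rfloor$. The species within a box are all different. Cut the bonds between boxes, and close each box into a torus. By averaging, every configuration admits an offset of the grid for which the cubes near the faces carry at most a fraction $C/\ell$ of $N+\Omega$. For this offset the energy changes by at most $C\sqrt\lambda(N+\Omega)/\ell$. The number of offsets does not depend on $N$, so

$$\psi\le\tilde\psi+o(1),\qquad\tilde H=\tilde\kappa U+X,\qquad\tilde\kappa=\kappa-C\lambda^{-3/2}.\tag{21}$$

Here $\tilde\psi$ refers to $N$ particles distributed over the small tori, with distinct species on each, and $U,X$ are now computed on these tori. The bounds (20) still hold. If we count the index of the torus as part of the species, this system satisfies the hypotheses of (3) and (4). We take $t=1$. Only periodic images contribute to $\omega_1$, so $\omega_1=o(1)$.

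Let $\delta n=\sum_i\delta_{x_i}-\rho$ on each torus, and write $(\cdot,\cdot)$ for the scalar product summed over the tori. Then

$$U[u]=\frac N2\int u+\frac{(\delta n,u*\delta n)}{2\rho}+O(N/\rho).\tag{22}$$

In particular $U\ge N-O(N/\rho)$.

For one torus with $k$ particles, the partition function with weight $e^{-\theta X[u]-\theta^2U[u^2]/2}$ has mean at most $(Q\ell_0^d)^k/k!$. By Markov's inequality it is likely to be below $Q^2$ times this value for all $k\le Q$, and for any fixed finite list of pairs $(\theta,u)$. We multiply over the tori and sum over their occupations. Since $(\log Q)/\rho\to0$, this gives

$$\frac1{N!}\sum_a\int dx\,e^{-\theta X[u]-\theta^2U[u^2]/2}\le e^{N(\lambda+1+o(1))}.\tag{23}$$

Take $u=f$ and $\theta=\beta\le\beta_K$. As $\beta\tilde\kappa\ge\beta^2/2$, the lower bound on $U$ gives $\tilde\psi\le\psi_{\rm liq}+o(1)$. This completes (8) for the liquid.

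For $\beta\ge\beta_K$ we need the stiffness. We now know $\tilde\psi$ up to $o(1)$ at $\beta_K-1$ and at $\beta_K$. Convexity then gives $\langle\tilde H\rangle\le N(\kappa-\beta_K+1)=o(N\sqrt\lambda)$. From (20) we get $\langle U\rangle\le CN$, and next $r\le C\sqrt\lambda$. By (3), $s\ge-C\log\lambda$. Using this Gibbs measure as a trial state in (23), with $\theta=\beta_K$, we obtain

$$-\frac{\langle X[u]\rangle}{\beta_K}\le\frac{\langle U[u^2]\rangle+N}2+o(N).\tag{24}$$

For $u=f$, the bound on $\langle\tilde H\rangle$ and (24) force $\langle U\rangle=N+o(N)$ and $-\langle X\rangle=\beta_KN(1+o(1))$. By (22), $\langle(\delta n,f^2*\delta n)\rangle=o(\rho N)$.

The same then holds with any smooth, compactly supported $u$ in place of $f^2$. Indeed, for any $\eta'>0$ we can approximate $u$ within $\eta'(1+|x|)^{-d-1}$ by a function with compactly supported Fourier transform. That transform is bounded by a multiple of the transform of $f^2$, and the remainder contributes at most $C\eta'\rho(N+\Omega)$. Hence $\langle U[u]\rangle=\frac N2\int u+o(N)$.

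Now take $u=f-\epsilon\Delta f$ in (24). Since $\int u^2=2+2\epsilon d\gamma+O(\epsilon^2)$, we find $\langle X[\Delta f]\rangle\le\beta_KN(d\gamma/2+O(\epsilon))$. Moreover $\Delta\tilde H=2X[\Delta f]+2\tilde\kappa U[\Delta(f^2)]$ and $\int\Delta(f^2)=0$. Therefore

$$r(\beta)\le r_0\,(1+O(\epsilon))\tag{25}$$

uniformly over the temperatures below $T_K$ under consideration. Inequality (4) with $m=T/T_K$ gives $\tilde\psi\le\psi_{\rm glass}+O(\epsilon)$. As $\epsilon$ is arbitrary, (8) is proved.

We can now read off the physics. Convexity allows us to differentiate (8), and the energy per particle is

$$e=\kappa-\beta+o(1)\quad(T\ge T_K),\qquad e=e_0+\frac d2T+o(T_K)\quad(T/T_K<1\ \text{fixed}).\tag{26}$$

The two branches of (8) join with the same slope and have bounded curvature, so any latent heat is $o(1)$. The configurational specific heat, averaged over any fixed interval of $T/T_K$, is asymptotically $2\lambda(T_K/T)^2$ in the liquid. In the glass it tends to $d/2$, which is the Dulong-Petit law. The effective temperature $T/m$ equals $T_K$ throughout the glass, in line with its near constancy in [3].

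The entropy exceeds that of the Einstein solid by $\lambda(1-T_K^2/T^2)+o(\lambda)$ in the liquid. In the glass it equals $\frac d2\log(2\pi eA)+o(1)$, so the configurational entropy vanishes.

To identify the cage radius, restrict $Z$ to the configurations which can be matched, species by species, to a fixed reference configuration with mean square displacement at most $R^2$ per coordinate. Their phase space volume is at most $(2\pi eR^2)^{dN/2}$. For any reference and any $\beta'\ge\beta$, Hölder's inequality bounds the restricted value $\psi_R$ by

$$\psi_R(\beta)\le\Big(1-\frac\beta{\beta'}\Big)\frac d2\log(2\pi eR^2)+\frac\beta{\beta'}\,\psi(\beta').\tag{27}$$

In the liquid take $\beta'=\beta_K$. Confinement then lowers $\psi$ by at least $(\beta_K-\beta)^2/2-O(\log\lambda)$, even when $R$ is an arbitrary power of $\lambda$. In the glass, our trial state shows that confinement around a suitable reference costs $o(1)$ as soon as $R^2>A$. For $R^2=pA$ with $p<1$, the choice $\beta'=\beta/p$ shows that it costs at least $\frac d2(p-1-\log p)-o(1)$. In this sense the inverse cage radius jumps from $0$ to $\sqrt{\gamma}/T_K$ at the transition, and the square cage radius below it is $A=T/r_0$. The hard core excludes any period shorter than $\lambda^2$ times the range of $f$.

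In conclusion, the Einstein form of the cloned liquid formula is a general bound, and it is the exact free energy of a class of finite dimensional mixtures in a many-component limit. For soft spheres we have proved only the bound. In the mixtures the composition is free, most of the configurational entropy is mixing entropy, and the transition is shown to be sharp only as $\rho,\lambda\to\infty$. Whether it remains sharp at finite values of these parameters, and what order prevails at distances beyond $\ell$, are open questions.
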